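\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\def\Z{\mathbb Z}

\begin{document}

\title{Ap\'ery limits and Meurman's formula without modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short elementary proof of Yang's theorem
  that confirms two conjectures of Meurman, one on an Ap\'ery limit and
  one on a Lambert series. The limit and the exact order of convergence
  come from telescoping sums, and the Lambert series is evaluated by
  symmetrizing a double series. We also recover Yang's limits for
  Catalan's constant and $\zeta(3)$.
\end{abstract}

\maketitle

\begin{section}{Introduction}
Ap\'ery's proof of the irrationality of $\zeta(3)$ rests on two
solutions $a_n$ and $b_n$ of a three-term recursion whose quotient
$b_n/a_n$ tends to $\zeta(3)$ (see \cite{Poorten}). Almkvist, van
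Straten, and Zudilin \cite{ASZ} studied such quotients for many other
recursions. One starts from a differential operator $\mathcal L$ in
$\theta=t\,d/dt$ and forms the power series
$$
  A(t)=\sum_{n\ge0}a_nt^n=1+\cdots,\qquad
  B(t)=\sum_{n\ge0}b_nt^n=t+\cdots
$$
with $\mathcal LA=0$ and $\mathcal LB=t$. The limit of $b_n/a_n$, when
it exists, is called the \emph{Ap\'ery limit} of $\mathcal L$.

For some operators the convergence is very slow. An example is case
($h$) of \cite{ASZ},
\begin{equation} \label{eq:h}
  \mathcal L=\theta^2+3t(18\theta^2+18\theta+7)+729t^2(\theta+1)^2.
\end{equation}
Meurman conjectured a value for this limit, and the same value for a
certain Lambert series. Both conjectures were settled by Yang
\cite[Theorem 1]{Yang}, who extended the modular method of Beukers
\cite{Beukers} to prove that
\begin{equation} \label{eq:limit}
  \frac{b_n}{a_n}=\frac{2\pi^2}{81}-\frac12L(2,\chi_3)+O(n^{-1/3})
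\end{equation}
and
\begin{equation} \label{eq:Lambert}
  \sum_{n=1}^\infty\frac{\chi_3(n)\,q^n}{n^2(1-q^n)}
  =\frac{2\pi^2}{81}-\frac12L(2,\chi_3),\qquad q=-e^{-\pi/\sqrt3},
\end{equation}
where $\chi_3=\left(\frac\cdot3\right)$. His proof parameterizes
\eqref{eq:h} by modular forms on $\Gamma_0(3)$, identifies $B/A$ with an
Eichler integral, and passes to the coefficients by a Tauberian theorem.
The Eichler integral is then evaluated at an elliptic point by Mellin
inversion and a functional equation for twisted $L$-functions. General
transformation formulas for such integrals can be found in \cite{BS},
and \cite{CS} surveys the methods available for Ap\'ery limits.

The purpose of this note is to prove \eqref{eq:limit} and
\eqref{eq:Lambert} using only $\zeta(2)=\pi^2/6$ and the two textbook
formulas
\begin{equation} \label{eq:tools}
  \Gamma(n+x)\sim n^x\,\Gamma(n)\quad(n\to\infty),\qquad
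  \pi\cot\pi z=\lim_{M\to\infty}\sum_{|m|\le M}\frac1{z+m}.
\end{equation}
In Section \ref{sec:approach} we write down a positive solution of the
recursion and read off both the limit and the error from it. In Section
\ref{sec:elliptic} we deduce \eqref{eq:limit}, with a matching lower
bound for the error, and prove \eqref{eq:Lambert}. This completes the
proof of the main theorem. Section \ref{sec:cusp} is a supplement on
cases ($e$) and ($\beta$) of \cite{ASZ}, which are Theorems 3 and 5 of
\cite{Yang}. We do not treat the two cusp-form examples of \cite{Yang}
or the identities in its last section.

Several ingredients have a history. For $s>1/2$, the value of the limit
in Corollary \ref{cor} below is equivalent to the classical continued
fraction
$$
  2\sum_{k=0}^\infty\frac{(-1)^k}{(k+s)^2}
  =\frac1{p_0-{}}\,\frac{1^4}{p_1-{}}\,\frac{2^4}{p_2-{}}\cdots,
  \qquad p_n=2n^2+2n+1+s(s-1),
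$$
a contraction of one recorded by Ramanujan \cite[Chapter 12, Entry
31]{Berndt}. This family reappears in \cite[Appendix C.2]{Elimelech}. We
do not assume the continued fraction, and our proof of it gives the rate
of convergence and the endpoint $s=1/2$ at the same time. The idea of
comparing the parameters $s$ and $s+1$ is familiar from the Bauer--Muir
transformation and from Ap\'ery's work; see \cite{Rajkumar,BR}. Solving
a recursion by a factorial series is an old technique \cite{MT}, and
Lemma \ref{lem:error} is a form of the usual Casoratian identity
\cite[Section 4]{CS}. Finally, our proof of \eqref{eq:Lambert} is a
threefold analogue of the well-known evaluation of
$\sum n^{-3}\coth\pi n$ by interchanging $m$ and $n$ in
$\sum n^{-2}(m^2+n^2)^{-1}$.
\end{section}

\begin{section}{Telescoping approach} \label{sec:approach}
We write $x_n\asymp y_n$ if $x_n/y_n$ lies between two positive
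constants for all large $n$. Given an integer $d\ge1$ and real numbers
$v_n$, let $D$ act on sequences $u=(u_n)_{n\ge0}$ by
$$
  (Du)_n=(n+1)^d(u_{n+1}-u_n)-n^d(u_n-u_{n-1})-v_nu_n\qquad(n\ge0),
$$
the middle term being $0$ for $n=0$. A sequence $u$ is determined by
$u_0$ and $Du$. Put $\delta=(1,0,0,\dots)$ and define $\alpha$ and
$\beta$ by
$$
  \alpha_0=1,\quad D\alpha=0,\qquad \beta_0=0,\quad D\beta=\delta.
$$
Up to rescaling, these will be the sequences $a_n$ and $b_n$. Their
quotient is controlled by any positive solution of $Dr=-\delta$.

\begin{Lemma} \label{lem:error} If $r$ is a positive sequence with
  $Dr=-\delta$, then $\alpha_n>0$ and
$$
  r_0-\frac{\beta_n}{\alpha_n}
  =\Biggl(\frac1{r_0}+\sum_{j=1}^n\frac1{j^d\,r_{j-1}r_j}\Biggr)^{-1}.
$$
\end{Lemma}

\begin{proof} Put $W_0=0$ and
$W_n=n^d(\alpha_nr_{n-1}-\alpha_{n-1}r_n)$ for $n\ge1$. Then
$$
  W_{n+1}-W_n=r_n(D\alpha)_n-\alpha_n(Dr)_n=\delta_n.
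$$
Hence $W_j=1$ for $j\ge1$, that is,
$\alpha_j/r_j-\alpha_{j-1}/r_{j-1}=1/(j^dr_{j-1}r_j)$. The expression in
parentheses therefore equals $\alpha_n/r_n$. It remains to note that
$r=r_0\alpha-\beta$, since both sides have the same initial term and the
same image under $D$.
\end{proof}

\begin{Lemma} \label{lem:series} Let $s>0$, $d=2$, and $v_n=s(s-1)$. Set
$$
  h_n(c)=\frac{n!}{c(c+1)\cdots(c+n)},\quad
  \gamma_k=\frac{\Gamma(k+s)^2}{k!\,\Gamma(k+2s)},\quad
  r_n=\sum_{k=0}^\infty\gamma_k\,h_n(k+s).
$$
Then
$$
  r_n\asymp n^{-s},\qquad Dr=-\delta,\qquad
  r_0=2\sum_{k=0}^\infty\frac{(-1)^k}{(k+s)^2}.
$$
\end{Lemma}

\begin{proof} From the definition and \eqref{eq:tools} we have
\begin{equation} \label{eq:gamma}
  (k+1)(k+2s)\gamma_{k+1}=(k+s)^2\gamma_k,\qquad k\gamma_k\to1.
\end{equation}
In particular, $r_0=\sum\gamma_k/(k+s)$ converges. As $c\,h_n(c)$ is
non-increasing for $c>0$, we get
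$\gamma_0h_n(s)\le r_n\le sr_0h_n(s)$. Since
$h_n(s)\sim\Gamma(s)n^{-s}$, the first claim follows.

For the second, we use the identities
$$
  (n+1)\bigl(h_{n+1}(c)-h_n(c)\bigr)=-c\,h_{n+1}(c),\qquad
  h_{n+1}(c)=h_n(c)-h_n(c+1).
$$
They give, for all $n\ge0$,
\begin{align*}
  (Dh(c))_n+s(s-1)h_n(c)&=-c\bigl((n+1)h_{n+1}(c)-nh_n(c)\bigr)\\
  &=-c\bigl(h_n(c)-c\,h_{n+1}(c)\bigr)\\
  &=c(c-1)h_n(c)-c^2h_n(c+1).
\end{align*}
Taking $c=k+s$ and using \eqref{eq:gamma}, we obtain
$$
  \gamma_k\,(Dh(k+s))_n=T_k-T_{k+1},\qquad
  T_k=k(k+2s-1)\gamma_k\,h_n(k+s).
$$
Here $T_0=0$ and $T_k\sim n!\,k^{-n}$ as $k\to\infty$. Summation over
$k$ gives $(Dr)_n=-\delta_n$.

For the third, write $r_0=F(s)$. The substitution
$(k,s)\mapsto(k-1,s+1)$ fixes $k+s$ and multiplies $\gamma_k$ by
$k/(k+2s)$. Thus, by \eqref{eq:gamma},
$$
  F(s)+F(s+1)=\sum_{k=0}^\infty\frac{2\gamma_k}{k+2s}
  =\frac2{s^2}\sum_{k=0}^\infty\bigl((k+1)\gamma_{k+1}-k\gamma_k\bigr)
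  =\frac2{s^2}.
$$
Because $F$ is positive, this forces $F(s)\to0$ as $s\to\infty$.
Iterating $F(s)=2/s^2-F(s+1)$ now yields the alternating series.
\end{proof}

For this sequence $r$, the $j$th term of the sum in Lemma
\ref{lem:error} is $\asymp j^{2s-2}$. We have therefore proved the
following.

\begin{Corollary} \label{cor} For $d=2$ and $v_n=s(s-1)$, we have
$$
  2\sum_{k=0}^\infty\frac{(-1)^k}{(k+s)^2}-\frac{\beta_n}{\alpha_n}
  \asymp\begin{cases}n^{1-2s}&\text{if }s>1/2,\\
  1/\log n&\text{if }s=1/2.\end{cases}
$$
\end{Corollary}
\end{section}

\begin{section}{The elliptic point case} \label{sec:elliptic}
In the modular picture, case ($h$) belongs to an elliptic point of order
$3$. All that we need of this symmetry is that the set
$$
  \Lambda=\{(a,b,c)\in(1+3\Z)^3:\ a+b+c=0\}
$$
is stable under cyclic permutation of the coordinates. Its elements with
a given first coordinate $a$ are
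\begin{equation} \label{eq:row}
  (a,b,c)=(a,\ a+3m,\ -2a-3m),\qquad m\in\Z.
\end{equation}
Note also that $\sum_{a\in1+3\Z}a^{-2}=\frac89\zeta(2)=4\pi^2/27$.

\begin{Lemma} \label{lem:Lambert} For $q=-e^{-\pi/\sqrt3}$, we have
$$
  \sum_{n=1}^\infty\frac{\chi_3(n)}{n^2}\,\frac{1+q^n}{1-q^n}
  =\frac{4\pi^2}{81}.
$$
\end{Lemma}

\begin{proof} Call the sum $S$, and write $q=e^{2\pi i\tau}$ with
$\tau=\frac12+\frac i{2\sqrt3}$. The triple \eqref{eq:row} satisfies
$a^2+b^2+c^2=18|a\tau+m|^2$. So, for $a\in1+3\Z$, taking real parts in
the expansion of $i\cot\pi a\tau$ given by \eqref{eq:tools}, we find
$$
  \frac{1+q^a}{1-q^a}=i\cot\pi a\tau
  =\frac{3\sqrt3}\pi\sum_{m\in\Z}\frac a{a^2+b^2+c^2}.
$$
The left-hand side is an odd, bounded function of the nonzero integer
$a$. Hence
$$
  S=\sum_{a\in1+3\Z}\frac1{a^2}\,\frac{1+q^a}{1-q^a}
   =\frac{3\sqrt3}\pi\sum_\Lambda\frac1{a(a^2+b^2+c^2)},
$$
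and the last series converges absolutely, because terms with the same
$a$ have the same sign. We may thus average its summand over the three
cyclic permutations. Since $a+b+c=0$, we have
$a^2+b^2+c^2=-2(ab+bc+ca)$, and the average is
$$
  \frac1{3(a^2+b^2+c^2)}\left(\frac1a+\frac1b+\frac1c\right)
  =-\frac1{6abc}=\frac1{6a^2}\left(\frac1b+\frac1c\right).
$$
Fix $a$ and sum over $|m|\le M$ in \eqref{eq:row}. By \eqref{eq:tools},
the sums of $1/b$ and of $1/c$ both tend to
$\frac\pi3\cot\frac\pi3=\frac\pi{3\sqrt3}$. Therefore
$S=\frac13\sum_{a\in1+3\Z}a^{-2}=4\pi^2/81$.
\end{proof}

\noindent{\bf Example 1.} Let $\mathcal L$ be the operator \eqref{eq:h}.
The coefficient of $t^{n+1}$ in $\mathcal L\sum_j(-27)^ju_jt^j$ is
$$
  (-27)^{n+1}\Bigl((n+1)^2u_{n+1}-\bigl(2n^2+2n+\tfrac79\bigr)u_n
  +n^2u_{n-1}\Bigr)=(-27)^{n+1}(Du)_n,
$$
where $d=2$ and $v_n=-2/9$. Thus $a_n=(-27)^n\alpha_n$ and
$b_n=(-27)^{n-1}\beta_n$, and Corollary \ref{cor} with $s=2/3$ reads
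$$
  \frac{b_n}{a_n}+\frac23\sum_{k=0}^\infty\frac{(-1)^k}{(3k+2)^2}
  \asymp n^{-1/3}.
$$
Put $S_j=\sum_{k\ge0}(3k+j)^{-2}$, so that $S_1+S_2=4\pi^2/27$ and
$S_1-S_2=L(2,\chi_3)$. The terms of $S_2$ with $k$ even add up to
$S_1/4$. The Ap\'ery limit is therefore
$$
  -\frac23\left(\frac{S_1}2-S_2\right)
  =\frac{S_1+S_2}6-\frac{S_1-S_2}2=\frac{2\pi^2}{81}-\frac12L(2,\chi_3).
$$
Moreover, inserting $(1+q^n)/(1-q^n)=1+2q^n/(1-q^n)$ in Lemma
\ref{lem:Lambert} gives \eqref{eq:Lambert}. This proves Yang's theorem
and shows that its error term is sharp.

\begin{Theorem} \label{thm:h} Let $\{a_n\}$ and $\{b_n\}$ be the
  solutions of
$$
  (n+2)^2u_{n+2}+(54n^2+162n+129)u_{n+1}+729(n+1)^2u_n=0
$$
that start with $(a_0,a_1)=(1,-21)$ and $(b_0,b_1)=(0,1)$. Then
$$
  \frac{b_n}{a_n}-\left(\frac{2\pi^2}{81}-\frac12L(2,\chi_3)\right)
  \asymp n^{-1/3}.
$$
Furthermore, with $q=-e^{-\pi/\sqrt3}$,
$$
  \sum_{n=1}^\infty\frac{\chi_3(n)\,q^n}{n^2(1-q^n)}
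  =\frac{2\pi^2}{81}-\frac12L(2,\chi_3).
$$
\end{Theorem}

\noindent{\bf Remark.} In the arXiv text of \cite{Yang}, the
coefficients of $u_n$ in Theorems 1, 3, and 5 are misprinted as
$(n+1)^2$, $(n+1)^2$, and $256n^3$. The differential equations treated
there give $729(n+1)^2$, $256(n+1)^2$, and $256(n+1)^3$, and we use
these.
\end{section}

\begin{section}{Cusp cases} \label{sec:cusp}
The other two equations of \cite{ASZ} considered by Yang have their
finite nonzero singularity at a cusp. For us, this means that the sum in
Lemma \ref{lem:error} grows like the harmonic series.
\medskip

\noindent{\bf Example 2.} Case ($e$) is the operator
$$
  \theta^2-4t(8\theta^2+8\theta+3)+256t^2(\theta+1)^2.
$$
Comparing coefficients as in Example 1 gives $a_n=16^n\alpha_n$ and
$b_n=16^{n-1}\beta_n$, with $d=2$ and $v_n=-1/4$. Corollary \ref{cor}
applies with $s=1/2$, and the limit there is $8G$, where
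$G=\sum_{k\ge0}(-1)^k(2k+1)^{-2}$ is Catalan's constant. This gives the
next statement.

\begin{Theorem} Let $\{a_n\}$ and $\{b_n\}$ be the solutions of
$$
  (n+2)^2u_{n+2}-(32n^2+96n+76)u_{n+1}+256(n+1)^2u_n=0
$$
that start with $(a_0,a_1)=(1,12)$ and $(b_0,b_1)=(0,1)$. Then
$$
  \frac G2-\frac{b_n}{a_n}\asymp\frac1{\log n}.
$$
\end{Theorem}

\noindent{\bf Example 3.} Case ($\beta$) is the operator
$$
  \theta^3-8t(2\theta+1)(2\theta^2+2\theta+1)+256t^2(\theta+1)^3.
$$
Again $a_n=16^n\alpha_n$ and $b_n=16^{n-1}\beta_n$, now with $d=3$ and
$v_n=-(n+\frac12)$. The associated continued fraction is a boundary case
of \cite[Chapter 12, Entry 32(iii)]{Berndt} and is listed, with its rate
of convergence, in \cite{Cohen}. We construct $r$ by summing the
derivative of a rational function, as Gutnik and Nesterenko did for
Ap\'ery's recursion (see \cite{Nesterenko}). With
$(x)_n=x(x+1)\cdots(x+n-1)$, put
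$$
  R_n(x)=\frac{(x+1)_n^2}{(x+\frac12)_{n+1}^2},\qquad
  r_n=-\frac12\sum_{k=0}^\infty R_n'(k).
$$
Then $r_0=\sum_{k\ge0}(k+\frac12)^{-3}=7\zeta(3)$.

On $x>-\frac12$, the functions $1/(x+n+\frac12)$ and
$(x+j)/(x+j-\frac12)$, $1\le j\le n$, are positive, decreasing, and
convex. Hence so is $R_n$, the square of their product. Comparing
$-R_n'(k)$ with the integrals of $-R_n'$ over $[k,k+1]$ and
$[k-\frac14,k]$, we get
$$
  R_n(0)\le2r_n\le4R_n(-\tfrac14).
$$
Thus $r$ is positive, and $r_n\asymp1/n$ by \eqref{eq:tools}.

Next, fix $n\ge0$, and let
$$
  P(y)=\left(n+\frac12\right)y+\frac n4,\qquad
  U_n(x)=\frac{(x)_n^2}{(x+\frac12)_{n+1}^2}\,P(x+n).
$$
We claim that $(DR(x))_n=U_n(x)-U_n(x+1)$. After division by $R_n(x)$,
and with $y=x+n$, the claim is that the two fractions
$$
  \frac{(n+1)^3(y+1)^2+(y-n+\frac12)^2P(y+1)}{(y+\frac32)^2},\qquad
  \frac{n^3(y+\frac12)^2-(y-n)^2P(y)}{y^2}
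$$
add up to $(n+1)^3+n^3-n-\frac12$. They do, for they are equal to
$$
  (n+1)^3-2n^2-\tfrac74n-\tfrac12+(n+\tfrac12)y,\qquad
  n^3+2n^2+\tfrac34n-(n+\tfrac12)y,
$$
respectively. Differentiate the claim and sum over $x=0,1,2,\dots$. Since
$U_n'(x)\to0$ as $x\to\infty$, the result is $(Dr)_n=-\frac12U_n'(0)$.
Now $U_0'(0)=2$, while $U_n$ has a double zero at $0$ for $n\ge1$. Hence
$Dr=-\delta$, and Lemma \ref{lem:error} yields our last result.

\begin{Theorem} Let $\{a_n\}$ and $\{b_n\}$ be the solutions of
$$
  (n+2)^3u_{n+2}-8(2n+3)(2n^2+6n+5)u_{n+1}+256(n+1)^3u_n=0
$$
that start with $(a_0,a_1)=(1,8)$ and $(b_0,b_1)=(0,1)$. Then
$$
  \frac7{16}\zeta(3)-\frac{b_n}{a_n}\asymp\frac1{\log n}.
$$
\end{Theorem}
\end{section}

\end{document}
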